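# The Linear Degrees of Freedom of the Four-User Constant Complex Interference Channel

Claude

*Autonomous unpublished manuscript*

## Abstract

The degrees of freedom (DoF) of linear interference alignment are determined in this paper for the four-user single-antenna interference channel with constant complex gains. Asymmetric complex signaling, any number of time slots, and unequal numbers of streams are allowed. The maximum sum DoF was known to lie between $4/3$ and $8/5$. We show that it equals $4/3$ for almost all channels. Moreover, the entire linear DoF region is described by the inequality $2d_1+2d_2+d_3+d_4\le 2$ and its permutations. The converse needs only ten explicit conditions on the phases of the cross links. Lastly, we show that the value $4/3$ does not persist in larger networks. With one complex symbol per user, $K$ users achieve a sum DoF of at least $1+1/\sqrt2-O(K^{-1/2})$.

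## I. Introduction

Interference alignment allows many users to share one wireless medium. The transmitters choose their signal spaces so that the unwanted signals overlap at every receiver, which leaves room for the desired signal. When the channel gains keep changing over time or frequency, linear precoding achieves $K/2$ degrees of freedom (DoF) in the $K$-user interference channel [1]. When the gains are constant, the same value is achieved for almost all channels by nonlinear schemes based on Diophantine approximation [2], [3]. It is natural to ask how much of this gain can be obtained on a constant channel by linear precoding and zero forcing.

Høst-Madsen and Nosratinia conjectured that a constant complex interference channel has only one DoF [4]. Cadambe, Jafar, and Wang disproved this by *asymmetric complex signaling*, in which the precoders are linear over the real numbers [5]. They showed that three users achieve $6/5$ DoF, and that this is the best value for linear schemes. Bresler and Tse then solved the three-user problem for every channel diversity order [6]. The constant complex channel corresponds to diversity order two.

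Much less is known for four or more users. Lameiro and Santamaría showed that the linear sum DoF of the four-user channel lies between $4/3$ and $8/5$, and their simulations suggested that the lower value is the true one [7]. Sun and Luo derived upper bounds for a single beam per user [8]. Li and Özgür derived bounds for any number of beams and any diversity order [9], but at order two these are weaker than $8/5$. To the best of our knowledge, the exact value has not been determined for any $K\ge4$. The difficulty is that the block length is unrestricted while the number of channel parameters stays fixed. Hence, the dimension counts used for multiple-antenna channels without symbol extension [10], [11] do not give a converse.

In this paper, we settle the four-user problem. We derive a new outer bound and show that it is the linear DoF region of almost every channel. In particular, the maximum sum DoF is $4/3$. The bound comes from estimating one quantity in two ways: the number of dimensions by which the interference at a receiver would grow if one interferer used the complex span of its real signal space. We also give a construction for many users whose sum DoF tends to $1+1/\sqrt2\approx1.707$. The exact value for $K\ge5$ is not determined here.

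Section II describes the channel and the linear schemes. Section III derives the outer bound, and Section IV gives schemes that achieve it. Section V treats large networks, and Section VI concludes the paper. The longer proofs are in the appendices.

*Notations:* Bold letters denote matrices and vectors, and $\mathbf j=\sqrt{-1}$. We write $(\cdot)^*$ for the complex conjugate, $(\cdot)^T$ for the transpose, $[\cdot]_{i,k}$ for an entry, $\circ$ for the entrywise product, and $\otimes$ for the Kronecker product. The identity matrix is $\mathbf I_p$ and the all-one matrix is $\mathbf 1_{p\times q}$. For a real subspace $\mathcal V$ of $\mathbb C^T$, $\dim\mathcal V$ is its real dimension and $\mathbb C\mathcal V=\mathcal V+\mathbf j\mathcal V$ is its complex span.

## II. System Model

Consider $K$ transmitters and $K$ receivers, each with one antenna. Receiver $i$ wants only the message of transmitter $i$. Over $T$ time slots, it receives

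$$\mathbf y_i=\sum_{k=1}^K h_{ik}\mathbf x_k+\mathbf z_i, \tag{1}$$

where $\mathbf x_k\in\mathbb C^T$ is sent by transmitter $k$ and $\mathbf z_i$ is Gaussian noise. The gains $h_{ik}$ are non-zero complex constants known to all terminals.

In a linear scheme, transmitter $k$ maps $n_k$ real symbols onto a real subspace $\mathcal V_k\subseteq\mathbb C^T$ of dimension $n_k$. The interference at receiver $i$ then occupies

$$\mathcal W_i=\sum_{k\ne i}h_{ik}\mathcal V_k. \tag{2}$$

**Definition 1:** Real subspaces $\mathcal V_1,\dots,\mathcal V_K$ of $\mathbb C^T$ form a *linear scheme* if

$$h_{ii}\mathcal V_i\cap\mathcal W_i=\{\mathbf 0\},\qquad 1\le i\le K. \tag{3}$$

The DoF of user $k$ is $d_k=n_k/(2T)$. The *linear DoF region* is the closure of the set of tuples $(d_1,\dots,d_K)$ obtained from all linear schemes and all $T$.

Two schemes can be used one after the other. Therefore, the region is convex.

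**Definition 2:** The channel is *generic* if the $K^2$ numbers

$$g_{ik}=h_{ik}^*/h_{ik} \tag{4}$$

are algebraically independent over $\mathbb Q$.

A non-zero polynomial vanishes only on a null subset of the unit torus, and there are countably many polynomials with rational coefficients. Hence, gains drawn from any joint density are generic with probability one.

## III. An Outer Bound for Four Users

In this section, $K=4$. We first state the conditions on the channel. Then, two lemmas on the overlaps of the interfering signals are presented, and the outer bound is derived from them.

The conditions involve only the cross links:

- **C1)** $\dfrac{h_{ab}h_{bc}h_{ca}}{h_{ba}h_{cb}h_{ac}}$ is not real, for all distinct $a,b,c$.
- **C2)** $\dfrac{h_{ab}h_{ce}}{h_{ae}h_{cb}}$ is not real, for all distinct $a,b,c,e$.

Up to inversion, there are four ratios in C1 and six in C2. A ratio $\rho$ is real exactly when $\rho^*/\rho=1$, and here $\rho^*/\rho$ is a non-constant Laurent monomial in the $g_{ik}$. Thus, every generic channel satisfies C1 and C2.

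The conditions are used through the following fact. Let $\mathcal U$ be a real subspace, and let $\alpha,\beta$ be non-zero complex numbers with $\alpha/\beta\notin\mathbb R$. Since $\alpha$ and $\beta$ span $\mathbb C$ over $\mathbb R$,

$$\alpha\mathbf v\in\mathcal U\ \text{ and }\ \beta\mathbf v\in\mathcal U\quad\Longrightarrow\quad\mathbb C\mathbf v\subseteq\mathcal U. \tag{5}$$

Fix a linear scheme. For $(a,b)=(1,2)$ and $(a,b)=(2,1)$, define

$$\mathcal P_a=\{\mathbf v\in\mathcal V_3:\ h_{a3}\mathbf v\in h_{ab}\mathcal V_b+h_{a4}\mathcal V_4\}, \tag{6}$$

$$\mathcal Q_a=\{\mathbf v\in\mathcal V_4:\ h_{a4}\mathbf v\in h_{ab}\mathcal V_b\}. \tag{7}$$

These two subspaces account for all the alignment at receiver $a$. Indeed, adding the interferers in the order $b,4,3$ gives

$$\dim\mathcal W_a=n_b+(n_4-\dim\mathcal Q_a)+(n_3-\dim\mathcal P_a). \tag{8}$$

We relate them through the number

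$$\Delta=\dim(\mathcal W_3+\mathbb C\mathcal V_4)-\dim\mathcal W_3. \tag{9}$$

The first lemma shows that alignment of user 3 forces $\Delta$ to be large.

**Lemma 1:** If C1 holds, then $\Delta\ge\dim\mathcal P_1+\dim\mathcal P_2-n_3$.

*Proof:* See Appendix A. ∎

The second lemma shows that alignment of user 4 forces $\Delta$ to be small.

**Lemma 2:** If C1 and C2 hold, then $\Delta\le n_4-\dim\mathcal Q_1-\dim\mathcal Q_2$.

*Proof:* See Appendix B. ∎

Eliminating $\Delta$ gives the outer bound.

**Theorem 1:** If C1 and C2 hold, every linear scheme for four users satisfies

$$2d_a+2d_b+d_c+d_e\le2\qquad\text{whenever }\{a,b,c,e\}=\{1,2,3,4\}. \tag{10}$$

Consequently, $d_1+d_2+d_3+d_4\le4/3$.

*Proof:* Let $n=n_1+n_2+n_3+n_4$. By (3), $n_a+\dim\mathcal W_a\le2T$. Substituting (8), we obtain

$$n-\dim\mathcal P_a-\dim\mathcal Q_a\le2T,\qquad a=1,2. \tag{11}$$

Lemmas 1 and 2 give

$$\dim\mathcal P_1+\dim\mathcal P_2+\dim\mathcal Q_1+\dim\mathcal Q_2\le n_3+n_4. \tag{12}$$

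Adding (12) to the two inequalities in (11) yields $2n-n_3-n_4\le4T$. Dividing by $2T$ gives $2d_1+2d_2+d_3+d_4\le2$. The other cases of (10) follow because C1 and C2 do not depend on the numbering of the users.

Lastly, the sum of the inequalities for $\{a,b\}=\{1,2\}$ and $\{a,b\}=\{3,4\}$ is $3\sum_k d_k\le4$. ∎

Theorem 1 holds for every block length and for all non-zero direct gains. Some condition on the cross links is necessary: three users can achieve $3/2$ DoF on special channels where a ratio in C1 is real [5].

## IV. Construction of Schemes Achieving the Outer Bound

In this section, we show that (10) is tight on generic channels. The sum values $6/5$ and $4/3$ were first achieved in [5] and [7], respectively. We include short constructions so that the result is self-contained. The four-user construction also introduces the tools needed in Section V.

### A. Three Active Users

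The following is a form of the scheme in [5].

**Construction I:**

*Step 1:* Choose six vectors $\mathbf w_1,\mathbf w_1',\mathbf w_2,\mathbf w_2',\mathbf w_3,\mathbf w_3'$ in $\mathbb C^5$. Let the first five be the standard basis, and determine the sixth by

$$\sum_{a=1}^3(\mathbf w_a+\mathbf j\mathbf w_a')=\mathbf 0. \tag{13}$$

*Step 2:* For $k=1,2,3$, let $\mathcal V_k$ be the real span of the four vectors $\mathbf w_a/h_{ak}$ and $\mathbf w_a'/h_{ak}$ with $a\in\{1,2,3\}\setminus\{k\}$. Let $\mathcal V_4=\{\mathbf 0\}$.

**Lemma 3:** On a generic channel, Construction I achieves $(2/5,2/5,2/5,0)$.

*Proof:* Let $\{a,b,c\}=\{1,2,3\}$ and consider receiver $a$. Both interferers deliver $\mathbf w_a$ and $\mathbf w_a'$ with coefficient one. Each of $\mathbf w_b,\mathbf w_b'$ arrives with coefficient $h_{aa}/h_{ba}$ from the desired user, and with coefficient $h_{ac}/h_{bc}$ from an interferer. The ratio of these two coefficients is not real, because the channel is generic. The same holds with $b$ and $c$ exchanged.

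Thus, receiver $a$ sees four desired vectors and six interfering vectors. A real relation among them gives a complex relation among the six vectors of Step 1, which must be $\lambda$ times (13) for some $\lambda\in\mathbb C$. The coefficients $\lambda$ and $\mathbf j\lambda$ of $\mathbf w_a$ and $\mathbf w_a'$ are both real, so $\lambda=0$. The non-real ratios then force all the original real coefficients to vanish. Hence, the ten vectors are independent over $\mathbb R$, and (3) holds with $n_a=4$ and $T=5$. ∎

### B. Four Active Users

We now let every user send one complex symbol. The symbol is sent unconjugated in some time slots and conjugated in the others, as in the Alamouti code [12]. This turns alignment into a problem about the ranks of two matrices.

**Definition 3:** Two complex $K\times K$ matrices $\mathbf Z_1,\mathbf Z_2$ form an *aligning pair* if

$$h_{ik}[\mathbf Z_1]_{i,k}+h_{ik}^*[\mathbf Z_2]_{i,k} \tag{14}$$

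is zero for $i\ne k$ and non-zero for $i=k$.

**Construction II:** Let $\mathbf Z_1,\mathbf Z_2$ be an aligning pair with ranks at most $r_1,r_2$, respectively.

*Step 1:* Write $[\mathbf Z_1]_{i,k}=\mathbf u_i^T\mathbf v_k$ and $[\mathbf Z_2]_{i,k}=\tilde{\mathbf u}_i^T\tilde{\mathbf v}_k$, using vectors of lengths $r_1$ and $r_2$, respectively.

*Step 2:* Transmitter $k$ encodes $s_k\in\mathbb C$ by sending $\mathbf v_ks_k$ in the first $r_1$ slots and $(\tilde{\mathbf v}_ks_k)^*$ in the next $r_2$ slots.

*Step 3:* Receiver $i$ observes the two parts $\mathbf y$ and $\tilde{\mathbf y}$, and computes $\mathbf u_i^T\mathbf y+\tilde{\mathbf u}_i^T\tilde{\mathbf y}^*$.

**Lemma 4:** Construction II is a linear scheme with $d_k=1/(r_1+r_2)$ for every $k$.

*Proof:* The map in Step 3 is linear over $\mathbb R$, and the coefficient of $s_k$ in its output is (14). Hence, it vanishes on $\mathcal W_i$ and recovers $s_i$. This gives (3) and $n_i=2$. ∎

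To find aligning pairs, we use the Jacobian criterion, which is also the usual tool for proving the feasibility of spatial alignment [10], [11]. We need it in the following standard form.

**Lemma 5:** Let $\mathbb F=\mathbb Q(z_1,\dots,z_M)$ be a field of rational functions, and let $\phi_1,\dots,\phi_m\in\mathbb F$. Suppose that their Jacobian has rank $m$ at some complex point where they are defined. If $\gamma_1,\dots,\gamma_m\in\mathbb C$ are algebraically independent over $\mathbb Q$, then there is a field embedding $\sigma:\mathbb F\to\mathbb C$ with $\sigma(\phi_l)=\gamma_l$ for all $l$.

*Proof:* See Appendix C. ∎

**Lemma 6:** A generic four-user channel has an aligning pair with $\operatorname{rank}\mathbf Z_1\le2$ and $\mathbf Z_2=\mathbf 1_{4\times4}$.

*Proof:* See Appendix D. ∎

By Lemmas 4 and 6, the tuple $(1/3,1/3,1/3,1/3)$ is achieved in three time slots.

### C. Arbitrary DoF Tuples

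Time sharing among these schemes and single-user transmission fills the whole outer bound.

**Theorem 2:** The linear DoF region of a generic four-user channel is the set of non-negative tuples satisfying (10). Its maximum sum DoF is $4/3$.

*Proof:* By Theorem 1, only achievability remains. Take a non-negative tuple satisfying (10), and number the users so that $d_1\ge d_2\ge d_3\ge d_4$. Then

$$\begin{aligned}(d_1,d_2,d_3,d_4)={}&(d_1-d_3)(1,0,0,0)+(d_2-d_3)(0,1,0,0)\\&+\tfrac52(d_3-d_4)\left(\tfrac25,\tfrac25,\tfrac25,0\right)+3d_4\left(\tfrac13,\tfrac13,\tfrac13,\tfrac13\right).\end{aligned} \tag{15}$$

The four tuples on the right are achievable. Their weights are non-negative and sum to $d_1+d_2+(d_3+d_4)/2\le1$. Since the region is convex and contains the origin, it contains the given tuple. ∎

## V. Networks with Many Users

For $K\ge4$, averaging Theorem 1 over all sets of four users shows that the linear sum DoF of a generic channel is at most $K/3$. On the other hand, activating only four users gives $4/3$. The next theorem shows that Construction II does better when $K$ is large.

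**Theorem 3:** Let $1\le t\le p$ be integers such that

$$2(p-t)(p+1-t)\le p(p+1). \tag{16}$$

A generic channel with $K=p(p+1)$ users has an aligning pair in which both ranks are at most $(t+1)(p+1)$. Hence, it has a linear scheme with sum DoF

$$\frac{p}{2t+2}. \tag{17}$$

*Proof:* See Appendix E. ∎

For an arbitrary $K$, take the largest $p$ with $p(p+1)\le K$ and leave the remaining users silent. The choice $t=\lceil(1-1/\sqrt2)(p+1)\rceil$ satisfies (16), because $p-t\le p/\sqrt2$ and $p+1-t\le(p+1)/\sqrt2$. Therefore, the linear sum DoF of a generic $K$-user channel is at least

$$1+\frac1{\sqrt2}-O(K^{-1/2}). \tag{18}$$

For example, $p=20$ and $t=6$ let $420$ users each deliver one complex symbol in $294$ time slots. Table I lists some values.

**Table I. Linear sum DoF of generic constant complex channels**

| Users | Sum DoF | Status |
|---|---|---|
| $3$ | $6/5$ | exact, [5] |
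| $4$ | $4/3$ | exact, Theorem 2 |
| $420$ | $10/7$ | achievable, $(p,t)=(20,6)$ |
| $14280$ | $119/72$ | achievable, $(p,t)=(119,35)$ |
| $K\to\infty$ | $1+1/\sqrt2$ | approached from below, (18) |

The constant in (18) is the best possible for aligning pairs in which $\mathbf Z_2$ has no zero entry. For such a pair, the $K(K-1)$ numbers $g_{ik}$ with $i\ne k$ lie in the field generated by the entries of the two matrices. A matrix of rank $r$ contributes transcendence degree at most $2Kr-r^2$. If $T$ is the sum of the two ranks, then $K(K-1)\le2KT-T^2/2$, and hence $T\ge(2-\sqrt2)K-O(1)$. This count does not bound general linear schemes.

## VI. Conclusion

We have determined the linear DoF region of almost every four-user interference channel with constant complex gains. Its maximum sum DoF is $4/3$. Three time slots and one complex symbol per user attain this value, and no longer block or unequal allocation of streams improves it. We have also shown that large networks achieve a sum DoF approaching $1+1/\sqrt2$ with one complex symbol per user. The converse does not match the constructions for five or more users, and we leave those cases open.

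## Appendix A: Proof of Lemma 1

Let $\mathcal U=\mathcal W_3+\mathbb C\mathcal V_4$, and take $\mathbf v\in\mathcal P_1\cap\mathcal P_2$. For $(a,b)=(1,2)$ and $(2,1)$, multiply the inclusion in (6) by $h_{3b}/h_{ab}$. This gives

$$\frac{h_{3b}h_{a3}}{h_{ab}}\mathbf v\in h_{3b}\mathcal V_b+\mathbb C\mathcal V_4\subseteq\mathcal U. \tag{A.1}$$

The two multipliers are $h_{32}h_{13}/h_{12}$ and $h_{31}h_{23}/h_{21}$. Their ratio is not real, by C1 for users $1,2,3$. By (5), $\mathbb C\mathbf v\subseteq\mathcal U$, and in particular $h_{33}\mathbf v\in\mathcal U$.

Therefore, $\mathcal U$ contains both $\mathcal W_3$ and $h_{33}(\mathcal P_1\cap\mathcal P_2)$. These two subspaces meet only at the origin, by (3) at receiver 3. Since $\mathcal P_1$ and $\mathcal P_2$ lie in $\mathcal V_3$, we conclude that

$$\Delta\ge\dim(\mathcal P_1\cap\mathcal P_2)\ge\dim\mathcal P_1+\dim\mathcal P_2-n_3. \tag{A.2}$$

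## Appendix B: Proof of Lemma 2

We have $\mathbb C\mathcal V_4=h_{34}\mathcal V_4+\mathbf jh_{34}\mathcal V_4$, and the first summand lies in $\mathcal W_3$. Hence, $\Delta$ is the rank of the real-linear map

$$\psi:\mathcal V_4\to\mathbb C^T/\mathcal W_3,\qquad\psi(\mathbf v)=\mathbf jh_{34}\mathbf v+\mathcal W_3. \tag{B.1}$$

First, we show that $\mathcal Q_1$ and $\mathcal Q_2$ lie in the kernel of $\psi$. Let $\{a,b\}=\{1,2\}$ and $\mathbf v\in\mathcal Q_a$. By (7), $(h_{a4}/h_{ab})\mathbf v\in\mathcal V_b$. Thus,

$$\frac{h_{3b}h_{a4}}{h_{ab}}\mathbf v\in\mathcal W_3\qquad\text{and}\qquad h_{34}\mathbf v\in\mathcal W_3. \tag{B.2}$$

The ratio $h_{ab}h_{34}/(h_{a4}h_{3b})$ is not real, by C2. By (5), $\mathbb C\mathbf v\subseteq\mathcal W_3$, so $\psi(\mathbf v)=0$.

Secondly, we show that $\mathcal Q_1\cap\mathcal Q_2=\{\mathbf 0\}$. This step is the observation behind the three-user converse in [5], that a vector cannot be aligned at two receivers. If $\mathbf v\in\mathcal Q_1\cap\mathcal Q_2$, then $(h_{14}/h_{12})\mathbf v\in\mathcal V_2$ and $(h_{24}/h_{21})\mathbf v\in\mathcal V_1$. Hence,

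$$\frac{h_{42}h_{14}}{h_{12}}\mathbf v\in\mathcal W_4\qquad\text{and}\qquad\frac{h_{41}h_{24}}{h_{21}}\mathbf v\in\mathcal W_4. \tag{B.3}$$

The ratio of these multipliers is not real, by C1 for users $1,2,4$. By (5), $h_{44}\mathbf v\in\mathcal W_4$. Then (3) at receiver 4 gives $\mathbf v=\mathbf 0$.

Consequently, the kernel of $\psi$ has dimension at least $\dim\mathcal Q_1+\dim\mathcal Q_2$, which proves the lemma.

## Appendix C: Proof of Lemma 5

By the rank assumption, the image of $(\phi_1,\dots,\phi_m)$ contains an open subset of $\mathbb C^m$. Hence, the $\phi_l$ are algebraically independent. Extend them to a transcendence basis $\phi_1,\dots,\phi_M$ of $\mathbb F$. Extend the $\gamma_l$ to algebraically independent complex numbers $\gamma_1,\dots,\gamma_M$.

The assignment $\phi_l\mapsto\gamma_l$ embeds $\mathbb Q(\phi_1,\dots,\phi_M)$ in $\mathbb C$. Since $\mathbb F$ is algebraic over this subfield and $\mathbb C$ is algebraically closed, the embedding extends to $\mathbb F$.

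## Appendix D: Proof of Lemma 6

Let $\mathbf A$ and $\mathbf B$ be matrices of indeterminates of sizes $4\times2$ and $2\times4$. Let $\xi_1,\dots,\xi_4$ be further indeterminates. Define

$$\phi_{ik}=-[\mathbf{AB}]_{i,k}\quad(i\ne k),\qquad\phi_{ii}=\xi_i. \tag{D.1}$$

The differential of $\mathbf{AB}$ is $(\mathbf X,\mathbf Y)\mapsto\mathbf{XB}+\mathbf{AY}$. Suppose that the Jacobian of (D.1) has rank less than $16$ at some point. Then there is a non-zero matrix $\boldsymbol\Omega$ with zero diagonal such that

$$\sum_{i,k}[\boldsymbol\Omega]_{i,k}[\mathbf{XB}+\mathbf{AY}]_{i,k}=0$$

for all $\mathbf X,\mathbf Y$. Equivalently,

$$\mathbf A^T\boldsymbol\Omega=\mathbf 0,\qquad\boldsymbol\Omega\mathbf B^T=\mathbf 0. \tag{D.2}$$

Choose a point where the kernel of $\mathbf A^T$ is spanned by $\mathbf a_0,\mathbf a_1$ and the kernel of $\mathbf B$ by $\mathbf b_0,\mathbf b_1$, with

$$\mathbf a_0=\mathbf b_0=(1,1,1,1)^T,\quad\mathbf a_1=(1,1,-1,-1)^T,\quad\mathbf b_1=(1,-1,1,-1)^T.$$

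There, (D.2) gives $\boldsymbol\Omega=\sum_{\mu,\nu}c_{\mu\nu}\mathbf a_\mu\mathbf b_\nu^T$, whose diagonal is $\sum_{\mu,\nu}c_{\mu\nu}\,\mathbf a_\mu\circ\mathbf b_\nu$. The four vectors $\mathbf a_\mu\circ\mathbf b_\nu$ are non-zero and mutually orthogonal. Thus, a zero diagonal forces $\boldsymbol\Omega=\mathbf 0$, and the Jacobian has rank $16$ at this point.

By Lemma 5, there is an embedding $\sigma$ with $\sigma(\phi_{ik})=g_{ik}$ for all $i,k$. Let $\mathbf Z_1=\sigma(\mathbf A)\sigma(\mathbf B)$, where $\sigma$ acts on each entry, and let $\mathbf Z_2=\mathbf 1_{4\times4}$. Then (14) equals

$$h_{ik}\,\sigma\big([\mathbf{AB}]_{i,k}+\phi_{ik}\big). \tag{D.3}$$

This is zero for $i\ne k$. It is non-zero for $i=k$, because $\sigma$ is injective.

## Appendix E: Proof of Theorem 3

Let $r=(t+1)(p+1)$. For a pair of matrices $\mathbf A,\mathbf B$, let $\mathcal T(\mathbf A,\mathbf B)$ denote the complex vector space of all $\mathbf{XB}+\mathbf{AY}$, where $\mathbf X,\mathbf Y$ have compatible sizes.

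*Step 1: A decomposition of the $p\times(p+1)$ matrices.* Let $\alpha=e^{2\pi\mathbf j/p}$ and $\beta=e^{2\pi\mathbf j/(p+1)}$. With indices starting at zero, define the $p\times t$ matrix $\mathbf A_0$ and the $t\times(p+1)$ matrix $\mathbf B_0$ by

$$[\mathbf A_0]_{x,\mu}=\alpha^{x\mu},\qquad[\mathbf B_0]_{\nu,y}=\beta^{y\nu}.$$

Write $\mathcal T_0=\mathcal T(\mathbf A_0,\mathbf B_0)$. Label position $(x,y)$ by the unique $z\in\{0,\dots,K-1\}$ with $z\equiv x\pmod p$ and $z\equiv y\pmod{p+1}$.

Let $0\le\mu<p$ and $0\le\nu\le p$. If $\mu<t$ or $\nu<t$, then $\mathcal T_0$ contains the matrix with entries

$$\alpha^{x\mu}\beta^{y\nu}=(\alpha^\mu\beta^\nu)^z. \tag{E.1}$$

By (16), the number of such pairs $(\mu,\nu)$ is $K-(p-t)(p+1-t)\ge K/2$. The numbers $\alpha^\mu\beta^\nu$ are non-zero and distinct, since $p$ and $p+1$ are coprime. Hence, by the Vandermonde determinant, a member of $\mathcal T_0$ can take any prescribed values on any $K/2$ consecutive labels. Note that $K$ is even.

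Let $\boldsymbol\Theta$ have entry one at the labels $z<K/2$ and zero elsewhere. Given a $p\times(p+1)$ matrix $\mathbf F$, choose $\mathbf F'\in\mathcal T_0$ equal to $\mathbf F$ at the labels $z\ge K/2$. Then choose $\mathbf F''\in\mathcal T_0$ equal to $\mathbf F-\mathbf F'$ at the labels $z<K/2$. We have $\mathbf F=\boldsymbol\Theta\circ\mathbf F''+\mathbf F'$, and therefore

$$\boldsymbol\Theta\circ\mathcal T_0+\mathcal T_0=\mathbb C^{p\times(p+1)}. \tag{E.2}$$

*Step 2: Enlargement to $K\times K$ matrices.* Define

$$\mathbf A=\big[\,\mathbf A_0\otimes\mathbf I_{p+1},\ \ \mathbf I_p\otimes\mathbf 1_{(p+1)\times1}\,\big],\qquad\mathbf B=\begin{bmatrix}\mathbf B_0\otimes\mathbf I_p\\ \mathbf I_{p+1}\otimes\mathbf 1_{1\times p}\end{bmatrix}. \tag{E.3}$$

The matrix $\mathbf A$ has $t(p+1)+p\le r$ columns, and $\mathbf B$ has $tp+p+1\le r$ rows. Pad them with zeros to sizes $K\times r$ and $r\times K$.

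Because of the first blocks in (E.3), $\mathcal T(\mathbf A,\mathbf B)$ contains $\mathbf F\otimes\mathbf M$ for every $\mathbf F\in\mathcal T_0$ and $\mathbf M\in\mathbb C^{(p+1)\times p}$. Because of the second blocks, each of

$$\hat{\mathbf Z}_1=\mathbf 1_{K\times K},\qquad\hat{\mathbf Z}_2=\boldsymbol\Theta\otimes\mathbf 1_{(p+1)\times p}$$

can be written as $\mathbf{ACB}$ for some $r\times r$ matrix $\mathbf C$. Since $\hat{\mathbf Z}_2\circ(\mathbf F\otimes\mathbf M)=(\boldsymbol\Theta\circ\mathbf F)\otimes\mathbf M$, it follows from (E.2) that

$$\hat{\mathbf Z}_2\circ\mathcal T(\mathbf A,\mathbf B)+\hat{\mathbf Z}_1\circ\mathcal T(\mathbf A,\mathbf B)=\mathbb C^{K\times K}. \tag{E.4}$$

*Step 3: The Jacobian.* For $l=1,2$, let $\mathbf A_l,\mathbf C_l,\mathbf B_l$ be matrices of indeterminates of sizes $K\times r$, $r\times r$, and $r\times K$. Put $\mathbf G_l=\mathbf A_l\mathbf C_l\mathbf B_l$, and consider the linear map

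$$(\mathbf X_1,\mathbf Y_1,\mathbf X_2,\mathbf Y_2)\mapsto\mathbf G_1\circ(\mathbf X_2\mathbf B_2+\mathbf A_2\mathbf Y_2)-\mathbf G_2\circ(\mathbf X_1\mathbf B_1+\mathbf A_1\mathbf Y_1). \tag{E.5}$$

By (E.4), this map is onto at one complex value of the indeterminates. Thus, one of its minors of order $K^2$ is a non-zero polynomial. The determinants of $\mathbf C_1,\mathbf C_2$ and the entries of $\mathbf G_2$ are also non-zero polynomials. Choose a point where none of these polynomials vanishes.

At this point, vary $\mathbf A_l$ in the direction $\mathbf X_l\mathbf C_l^{-1}$ and $\mathbf B_l$ in the direction $\mathbf C_l^{-1}\mathbf Y_l$. The derivative of $\mathbf G_l$ is $\mathbf X_l\mathbf B_l+\mathbf A_l\mathbf Y_l$. Hence, the derivative of

$$\phi_{ik}=-[\mathbf G_1]_{i,k}\big/[\mathbf G_2]_{i,k} \tag{E.6}$$

is the $(i,k)$-th entry of (E.5) divided by $[\mathbf G_2]_{i,k}^2$. It follows that the Jacobian of the $K^2$ functions (E.6) has rank $K^2$.

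*Step 4: The aligning pair.* Changing the signs of the $g_{ii}$ preserves algebraic independence. By Lemma 5, there is an embedding $\sigma$ with $\sigma(\phi_{ik})=g_{ik}$ for $i\ne k$ and $\sigma(\phi_{ii})=-g_{ii}$.

Let $\mathbf Z_l=\sigma(\mathbf G_l)$. Both matrices have rank at most $r$, and $\mathbf Z_2$ has no zero entry because $\sigma$ is injective. The expression (14) equals

$$h_{ik}[\mathbf Z_2]_{i,k}\big(g_{ik}-\sigma(\phi_{ik})\big), \tag{E.7}$$

which vanishes exactly when $i\ne k$. Thus, $\mathbf Z_1,\mathbf Z_2$ form an aligning pair. By Lemma 4, the sum DoF $K/(2r)=p/(2t+2)$ is achieved.
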